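\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{q}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Supports and growth of invariant random marked groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

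\begin{abstract}
We study $\Out(F_n)$-invariant probability measures on the space $\G_n$ of $n$-generated marked groups. For every $n\ge 2$, we prove that a generic limit of non-cyclic torsion-free hyperbolic groups lies outside the support of every ergodic measure. This answers a question of Osin. In the opposite direction, we construct a non-atomic ergodic measure on $\G_2$ concentrated on groups of intermediate growth, and show that $F_2$ has a characteristic quotient of intermediate growth. Finally, for every $n\ge 2$, we obtain non-atomic measures on solvable groups of derived length $3$ that are invariant under the whole isomorphism relation of $\G_n$.
\end{abstract}

\section{Introduction}

A point of Grigorchuk's space $\G_n$ is a group together with an ordered generating $n$-tuple or, equivalently, a normal subgroup of the free group $F_n$. The group $\Out(F_n)$ acts on $\G_n$ by changing the tuple and keeping the group. An invariant probability measure for this action can thus be viewed as a random group whose law is insensitive to Nielsen transformations. The problem of finding such models is discussed by Ghys \cite{Ghy} and Grigorchuk \cite{Gri05}. In what follows, an \emph{invariant measure} is an $\Out(F_n)$-invariant Borel probability measure on $\G_n$.

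Bowen, Grigorchuk, and Kravchenko \cite{BGK} constructed many $\Aut(F_n)$-invariant random subgroups of $F_n$. The case of normal subgroups was settled by Osin \cite{Osi25}, who embedded the Bernoulli shift of $\Out(F_n)$ in $\G_n$ and obtained $2^{\aleph_0}$ non-atomic mixing measures. Coulon and Fournier-Facio \cite{CF} found infinite simple groups among the fixed points of the action. These results leave open which groups an invariant measure can see, and \cite{Osi25} ends with two problems of this kind. Let $\T_n\subseteq \G_n$ be the set of non-cyclic, torsion-free, hyperbolic marked groups.

\begin{q}[{\cite[Question 4.5]{Osi25}}]\label{q1}
Is $\T_n$ contained in the support of some non-atomic, ergodic, invariant measure?
\end{q}

\begin{q}[{\cite[Section 4]{Osi25}}]\label{q2}
Can a non-atomic, ergodic, invariant measure be concentrated on groups of intermediate growth? On solvable groups?
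\end{q}

The closure $\overline{\T}_n$ is the setting of Champetier's theory of generic groups \cite{Cha}. A positive answer to Question \ref{q1} would provide a probabilistic counterpart of that theory. For hyperbolic groups with torsion, the answer is negative by \cite[Corollary 4.3]{Osi25}, but the obstruction found there is a finite normal subgroup. Our first result shows that the answer to Question \ref{q1} is negative in every rank. Moreover, a single open dense subset of $\overline{\T}_n$ avoids all supports.

\begin{thm}\label{main1}
For every $n\ge 2$, there is an open $\Out(F_n)$-invariant set $\O_n\subseteq \G_n$ with the following properties.
\begin{enumerate}
\item[(a)] The set $\O_n\cap \T_n$ is dense in $\overline{\T}_n$.
\item[(b)] The set $\O_n\cap \overline{\T}_n$ is null with respect to every invariant measure.
\item[(c)] The set $\O_n\cap \overline{\T}_n$ is disjoint from the support of every ergodic invariant measure.
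\end{enumerate}
\end{thm}

Without ergodicity, the question is tied to residual finiteness. Indeed, a residually finite marked group is a limit of finite ones, and a convex combination of the uniform measures on their orbits has all such limits in its support. Torsion-free hyperbolic groups that are not residually finite were constructed in the recent preprints \cite{OAI,LM}. We use these examples only to supply the hypothesis of the next theorem.

\begin{thm}\label{main2}
Suppose that some torsion-free hyperbolic group is not residually finite. Then, for every $n\ge 3$, an open dense subset of $\overline{\T}_n$ is disjoint from the supports of all invariant measures, ergodic or not.
\end{thm}

We now turn to Question \ref{q2}. Random groups of intermediate growth were studied in \cite{BGV}, where the measures are invariant under the shift of the parameter in Grigorchuk's family \cite{Gri84} rather than under Nielsen transformations. We show that Nielsen invariance can be achieved.

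\begin{thm}\label{main3}
\begin{enumerate}
\item[(a)] There is a non-atomic, ergodic, $\Out(F_2)$-invariant probability measure on $\G_2$ concentrated on residually finite groups of intermediate growth.
\item[(b)] The group $F_2$ has a characteristic subgroup $N$ such that $F_2/N$ has intermediate growth.
\end{enumerate}
\end{thm}

The groups in (a) are index $2$ subgroups in the family introduced by Nekrashevych \cite{Nek07}. The closure of this family contains a group of exponential growth \cite{Nek10}. We prove that almost every member of the family has subexponential growth, starting from the theorem of Bux and P\'erez \cite{BP} about one particular member. Theorem \ref{main3} is specific to rank $2$, and we do not settle the growth part of Question \ref{q2} for $n\ge 3$.

For solvable groups, we give an answer in all ranks and with a stronger form of invariance. Call a measure $\mu$ on $\G_n$ \emph{isomorphism invariant} if $\mu(f(A))=\mu(A)$ for every Borel set $A$ and every Borel injection $f\colon A\to \G_n$ that preserves the isomorphism type of the underlying group. Such a measure does not distinguish between any two markings of the same group, whether or not they are Nielsen equivalent.

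\begin{thm}\label{main4}
For every $n\ge 2$, there is an isomorphism invariant probability measure on $\G_n$ concentrated on solvable groups of derived length $3$ with infinite $\Out(F_n)$-orbits. Almost all of its ergodic components, with respect to either $\Out(F_n)$ or the isomorphism relation, are non-atomic.
\end{thm}

This confirms a suggestion of Grigorchuk and Kropholler recorded in \cite{Osi25}. The derived length cannot be lowered, as there are only countably many metabelian marked groups \cite{Hal54}.

It is essential in these constructions that the number of generators is fixed. Embed $\G_n$ in $\G_{n+1}$ by appending $1$ to the generating tuple, and let $\G_\infty=\bigcup_n\G_n$ be the resulting space of all finitely generated marked groups.

\begin{cor}\label{Cor:stable}
Let $\mu$ be a Borel measure on $\G_\infty$ whose restriction to every $\G_n$ is finite and $\Out(F_n)$-invariant. Then $\mu$ is concentrated on finite groups.
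\end{cor}

Section \ref{Sec:Pre} fixes notation and lists the results that we quote. Theorems \ref{main1} and \ref{main2} and Corollary \ref{Cor:stable} are proved in Section \ref{Sec:Supp}. Theorems \ref{main3} and \ref{main4} are proved in Sections \ref{Sec:Gr} and \ref{Sec:Iso}, respectively.

\section{Preliminaries}\label{Sec:Pre}

\paragraph{2.1. Marked groups and measures.}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}h^{-1}gh$. For every $u\in F_n$, the set of marked groups satisfying the relation $u=1$ is clopen, and these sets and their complements generate the topology of $\G_n$. Hence the sets of torsion-free groups and of non-abelian groups are closed. In particular, every group in $\overline{\T}_n$ is torsion-free and non-abelian. If $G$ is finitely presented, then all marked groups sufficiently close to $(G,X)$ are quotients of $(G,X)$.

There are only countably many finitely presented marked groups. We will combine this with the following fact: an ergodic invariant measure that has an atom is the uniform measure on a finite orbit, and this orbit is its support.

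The next lemma is a form of Poincar\'e recurrence. Recurrence has been applied to invariant random subgroups before; see, for example, \cite{Osi17}.

\begin{lem}\label{Lem:rec}
Let a countable group $L$ act on a standard Borel space $\mathcal X$ by Borel automorphisms preserving a finite measure $\mu$. Let $\xi\mapsto S(\xi)$ be a Borel map from $\mathcal X$ to the space of normal subgroups of $L$ that is constant on $L$-orbits. Suppose that $U\subseteq \mathcal X$ is a Borel set such that
$$
\xi\in U \;\text{ and }\; g\xi\in U\quad \Longrightarrow\quad g\in S(\xi).
$$
Then $S(\xi)$ has finite index in $L$ for almost every $\xi\in U$.
\end{lem}

\begin{proof}
Let $V$ be the set of $\xi\in U$ for which the index is infinite. Enumerate $L$. For $\xi\in V$ and $k\ge 1$, let $g_k(\xi)$ be the first element of $L$ outside the cosets $g_i(\xi)S(\xi)$, $i<k$. It depends only on $S(\xi)$. Define $f_k\colon V\to \mathcal X$ by $f_k(\xi)=g_k(\xi)\xi$.

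Suppose that $f_k(\xi)=f_l(\eta)$. Then $S(\xi)=S(\eta)$, and so $\eta=g_l(\xi)^{-1}g_k(\xi)\xi$. By our assumption, $g_l(\xi)^{-1}g_k(\xi)\in S(\xi)$, whence $k=l$ and $\xi=\eta$. Thus the maps $f_k$ are injective and have disjoint images. Each of them is piecewise given by elements of $L$, so all these images have measure $\mu(V)$. Since $\mu$ is finite, $\mu(V)=0$.
\end{proof}

\paragraph{2.2. Hyperbolic groups.}
In a torsion-free hyperbolic group, every non-trivial element lies in a unique maximal cyclic subgroup, and this subgroup is malnormal. We need two further results.

\begin{lem}[{\cite[Theorem 2]{Ols}}]\label{Lem:Ols}
Let $P$ be a torsion-free hyperbolic group, $K$ a non-cyclic subgroup of $P$, and $B\subseteq P$ a finite set. There is an epimorphism $\eta$ from $P$ onto a non-cyclic, torsion-free, hyperbolic group $Q$ such that $\eta(K)=Q$ and $\eta$ is injective on $B$.
\end{lem}

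\begin{lem}[\cite{KM}]\label{Lem:HNN}
Let $\langle u\rangle$ and $\langle v\rangle$ be non-conjugate maximal cyclic subgroups of a torsion-free hyperbolic group $H$. Then the HNN-extension $\langle H,t\mid u^t=v\rangle$ is torsion-free and hyperbolic.
\end{lem}

\paragraph{2.3. Growth and rooted trees.}
If $\gamma$ is the growth function of a marked group, then
\begin{equation}\label{Eq:h}
\lim_{r\to\infty}\frac{\log\gamma(r)}{r}=\inf_{r\ge 1}\frac{\log \gamma(r)}{r}
\end{equation}
by submultiplicativity. The growth is \emph{subexponential} if this number is $0$, and \emph{intermediate} if, in addition, it is not polynomial. Groups of polynomial growth are virtually nilpotent \cite{Gro}, so they form a countable subset of $\G_n$.

Let $T$ be the rooted tree of finite words in the alphabet $\{0,1\}$. We denote by $\sigma$ the automorphism of $T$ that changes the first letter, and by $(g_0,g_1)$ the automorphism $iv\mapsto ig_i(v)$. Thus $\sigma(g_0,g_1)\sigma=(g_1,g_0)$.

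\begin{thm}[Bux--P\'erez \cite{BP}]\label{Thm:BP}
The subgroup of $\Aut(T)$ generated by $a=\sigma$, $b=(a,c)$, and $c=(b,1)$, that is, the iterated monodromy group of $z^2+i$, has subexponential growth.
\end{thm}

\section{Supports of invariant measures}\label{Sec:Supp}

\paragraph{3.1. Algebraic consequences of recurrence.}
We apply Lemma \ref{Lem:rec} to Nielsen transformations that move the last generator and fix a large subgroup.

\begin{prop}\label{Prop:K}
Let $n\ge 2$ and let $\mu$ be an invariant measure on $\G_n$. For $\mu$-almost every $(G,(x_1,\ldots,x_n))$, the subgroup $K=\langle x_1,\ldots,x_{n-1}\rangle$ has the following properties.
\begin{enumerate}
\item[(a)] If $K=G$, then $G$ is finite.
\item[(b)] If $K\lhd G$, then $G$ is virtually polycyclic.
\end{enumerate}
\end{prop}

\begin{proof}
For $g\in L=F_{n-1}$, let $\bar g\in K$ be the value of $g$ at $(x_1,\ldots,x_{n-1})$. The group $L$ acts on $\G_n$ by replacing $x_n$ with $\bar g x_n$. This action preserves $\mu$ and does not change the marked group $(K,(x_1,\ldots,x_{n-1}))$.

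(a) For $u\in L$, let $U_u$ be the set defined by the relation $x_n=\bar u$. If a marked group and its image under $g$ both lie in $U_u$, then $\bar g=1$. Apply Lemma \ref{Lem:rec}, taking $S$ to be the kernel of $L\to K$. We obtain that $K$ is finite almost everywhere on $U_u$. The countably many sets $U_u$ cover the set where $K=G$.

(b) For $u_1,\ldots,u_{n-1}\in L$, consider the set defined by the relations $x_i^{x_n}=\bar u_i$, $i<n$. If a marked group and its image under $g$ both lie in this set, then $\bar g$ commutes with $x_1,\ldots,x_{n-1}$. This time we take $S$ to be the preimage of the center of $K$. Lemma \ref{Lem:rec} shows that, almost surely, if $K\lhd G$ then the center of $K$ has finite index in $K$. As $K$ is finitely generated and $G/K$ is cyclic, $G$ is then virtually polycyclic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:stable}]
Every point of $\G_n$, regarded as a point of $\G_{n+1}$, satisfies $K=G$. Apply Proposition \ref{Prop:K} (a) to the restriction of $\mu$ to $\G_{n+1}$, normalized if it is non-zero.
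\end{proof}

For $n=2$, the subgroup $K$ is cyclic, and Proposition \ref{Prop:K} gives no information about $\overline{\T}_2$. However, the transformation $(x,y)\mapsto (x,xy)$ also fixes $x^y$.

\begin{prop}\label{Prop:two}
Let $\mu$ be an invariant measure on $\G_2$. For $\mu$-almost every $(G,(x,y))$ such that $y\in \langle x,x^y\rangle$, the element $x$ has finite order.
\end{prop}

\begin{proof}
Let $k\in \ZZ$ act on $\G_2$ by replacing $y$ with $x^ky$. For $u\in F_2$, let $U_u$ be the set defined by the relation $y=u(x,x^y)$. The right-hand side is not affected by the action. Hence, if a marked group and its image under $k$ both lie in $U_u$, then $x^ky=y$. It remains to apply Lemma \ref{Lem:rec} with $S=\{k\in\ZZ\mid x^k=1\}$ to each $U_u$.
\end{proof}

This alone does not exclude any group from the support, since the order of $x$ may be unbounded and may vary along an orbit. On the other hand, by a classical theorem of Nielsen, every automorphism of $F_2$ sends the commutator of the basis to a conjugate of itself or of its inverse. Therefore, \emph{the order of $[x,y]$ is constant on $\Out(F_2)$-orbits}. We will pass the torsion from $x$ to $[x,y]$.

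\paragraph{3.2. Proofs of Theorems \ref{main1} and \ref{main2}.}
For $n\ge 3$, let $\mathcal B_n\subseteq\G_n$ be defined by the condition $x_n\in\langle x_1,\ldots,x_{n-1}\rangle$. Let $\mathcal B_2$ consist of all $(G,(x,y))$ such that
\begin{equation}\label{Eq:B2}
y\in \langle x,x^y\rangle\qquad \text{and}\qquad [x,y]^k \text{ is conjugate to } x^l \text{ for some } k,l\ne 0.
\end{equation}
In both cases, membership is witnessed by finitely many relations, so $\mathcal B_n$ is open. We define $\O_n$ to be the union of all $\Out(F_n)$-translates of $\mathcal B_n$.

\begin{lem}\label{Lem:approx}
Let $U$ be a neighborhood of $(H,X)\in \T_n$, let $K$ be a non-cyclic subgroup of $H$, and let $P$ be a torsion-free hyperbolic group containing $H$. For every $p\in P\setminus\{1\}$, there is an epimorphism $\eta\colon P\to Q$ such that $\eta(K)=Q$, $\eta(p)\ne 1$, and $(Q,\eta(X))\in U\cap \T_n$.
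\end{lem}

\begin{proof}
Apply Lemma \ref{Lem:Ols} to the set consisting of $p$ and all elements of $H$ of length at most $r$ with respect to $X$. The tuple $\eta(X)$ generates $Q$ because $K\le H$. It satisfies the same relations of length at most $r$ as $X$, so $(Q,\eta(X))\in U$ if $r$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $U$ be a neighborhood of $(H,X)\in \T_n$. First assume that $n\ge 3$. Some two entries of $X$ do not commute. Since $\O_n$ and $\T_n$ are invariant, we can permute the entries and assume that $K=\langle x_1,\ldots,x_{n-1}\rangle$ is not cyclic. Lemma \ref{Lem:approx} with $P=H$ yields a point of $U\cap \T_n\cap \mathcal B_n$.

Now let $n=2$ and $X=(x,y)$. Let $\langle u\rangle$ and $\langle v\rangle$ be the maximal cyclic subgroups containing the non-trivial elements $x$ and $[x,y]$, respectively. The subgroup $K=\langle x,x^y\rangle$ is not cyclic. Otherwise $x^y\in\langle u\rangle$, so $y\in \langle u\rangle$ by malnormality, and $H$ would be cyclic. If $\langle u\rangle$ and $\langle v\rangle$ are conjugate, we set $P=H$. If not, we take $P$ to be the HNN-extension from Lemma \ref{Lem:HNN}. In either case, the second condition in (\ref{Eq:B2}) holds in $P$, and hence in all its quotients. The marked group provided by Lemma \ref{Lem:approx} satisfies the first condition as well, and so belongs to $U\cap \T_2\cap \mathcal B_2$.

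(b) By Propositions \ref{Prop:K} and \ref{Prop:two}, almost every point of $\mathcal B_n$ is a finite group if $n\ge 3$, and has a first generator of finite order if $n=2$. Neither is possible for a torsion-free non-abelian group. Thus $\mathcal B_n\cap\overline{\T}_n$ is null, and so are its translates.

(c) Let $\mu$ be ergodic and suppose that $\supp(\mu)$ contains a point $(H,X)\in\O_n\cap\overline{\T}_n$. Then $\mu(\O_n)>0$, and therefore $\mu(\mathcal B_n)>0$.

If $n\ge 3$, the countable set of finite marked groups has positive measure by Proposition \ref{Prop:K} (a). Hence $\supp(\mu)$ is the orbit of a finite group. This is impossible since $H$ is infinite.

If $n=2$, Proposition \ref{Prop:two} and (\ref{Eq:B2}) show that $[x,y]$ has finite order almost everywhere on $\mathcal B_2$. Hence, for some $m\ge 1$, the set $\mathcal C_m$ defined by the relation $[x,y]^m=1$ has positive measure. This set is invariant by Nielsen's theorem, so $\mu(\mathcal C_m)=1$. It is also closed, so $(H,X)\in \mathcal C_m$. This is impossible since $H$ is torsion-free and non-abelian.
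\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathcal V$ be the interior of the set of infinite groups in $\O_n$. It is invariant, and it is null for every invariant measure by Proposition \ref{Prop:K} (a). Being open, it is disjoint from all supports. We have to show that $\mathcal V$ meets $U\cap \T_n$ for every neighborhood $U$ of a point $(H,X)\in \T_n$. As above, we can assume that $K=\langle x_1,\ldots,x_{n-1}\rangle$ is not cyclic.

Let $P_0$ be a torsion-free hyperbolic group with an element $p\ne 1$ that lies in all subgroups of finite index. Apply Lemma \ref{Lem:approx} to $P=H\ast P_0$. We obtain $(Q,\eta(X))\in U\cap \T_n\cap\mathcal B_n$ such that $\eta(p)\ne 1$, and $\eta(p)$ dies in every finite quotient of $Q$. Since $Q$ is finitely presented, every marked group close enough to $(Q,\eta(X))$ is a quotient of $Q$ in which $\eta(p)$ survives. All such quotients are infinite, so $(Q,\eta(X))\in\mathcal V$.
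\end{proof}

\begin{rem}
For $n\ge 3$, the groups in $\O_n$ have rank less than $n$. The answer to Question \ref{q1} remains negative if one only considers groups of rank exactly $n$. Following Rips \cite{Rip}, let
$$
H=\langle x_1,\ldots,x_n\mid x_n^{-1}x_ix_n=x_iu_i,\;\; x_nx_ix_n^{-1}=x_iv_i,\;\; i<n\rangle,
$$
where $u_i$, $v_i$ are long words in $x_1,x_2$ with zero exponent sums, chosen so that the presentation satisfies $C'(1/6)$ and no relator is a proper power. This marked group lies in $\T_n$, and it has rank $n$ since its abelianization is $\ZZ^n$. The condition $K\lhd G$ holds in a neighborhood of it. By Proposition \ref{Prop:K} (b), an ergodic measure charging this neighborhood has an atom at a virtually polycyclic group. Hence its support does not contain $H$.
\end{rem}

\section{Invariant measures on groups of intermediate growth}\label{Sec:Gr}

\paragraph{4.1. A family of groups and its symmetries.}
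Let
$$
W=\langle a,b,c\mid a^2=b^2=c^2=1\rangle .
$$
The elements of even length form a free subgroup of index $2$ with basis $x=ab$, $y=ac$. We identify it with $F_2$. A \emph{partial conjugation} is an automorphism of $W$ that conjugates one generator by another and fixes the remaining two generators. Let $\mathcal P$ be the group generated by the six partial conjugations. It is normalized by the group $S_3$ of permutations of $\{a,b,c\}$.

The group $\mathcal A=\mathcal P S_3$ preserves $F_2$. The automorphisms $b\mapsto aba$, $b\leftrightarrow c$, and $a\leftrightarrow b$ send $(x,y)$ to $(x^{-1},y)$, $(y,x)$, and $(x^{-1},x^{-1}y)$, respectively. These three automorphisms generate $\Aut(F_2)$. Thus \emph{the restriction map $\mathcal A\to \Aut(F_2)$ is surjective}.

The two partial conjugations by a given generator differ by an inner automorphism. Therefore $\mathcal P$ is generated by $\Inn(W)$ and the three involutions
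$$
R_a\colon c\mapsto aca,\qquad R_b\colon c\mapsto bcb,\qquad R_c\colon b\mapsto cbc .
$$

Define homomorphisms $\psi_0,\psi_1\colon W\to (W\times W)\rtimes\langle\sigma\rangle$ by
$$
\psi_i(a)=\sigma,\qquad \psi_i(b)=(a,c),\qquad \psi_0(c)=(b,1),\qquad \psi_1(c)=(1,b).
$$
Let $\Omega=\{0,1\}^{\NN}$, let $\lambda$ be the uniform product measure on $\Omega$, and let $s$ be the shift. Given $w=w_1w_2\ldots\in\Omega$, apply $\psi_{w_1}$ to an element $g\in W$, then apply $\psi_{w_2}$ to both coordinates, and so on. After $k$ steps we obtain a permutation of level $k$ of $T$ and elements $g|_v\in W$, $v\in\{0,1\}^k$, called the \emph{sections} of $g$. They depend only on $g$ and $w_1,\ldots,w_k$, and satisfy $(gh)|_v=g|_{h(v)}h|_v$.

The permutations define an action of $W$ on $T$. Let $N_w$ be its kernel and let $D_w=W/N_w$. These are the groups introduced in \cite{Nek07}. They are residually finite, as they act faithfully on $T$. If $N_w^k$ denotes the kernel of the action on level $k$, then $N_w^0=W$ and
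\begin{equation}\label{Eq:N}
N_w^{k+1}=\psi_{w_1}^{-1}\big(N_{sw}^k\times N_{sw}^k\big),\qquad N_w=\bigcap_k N_w^k .
\end{equation}
In particular, the map $w\mapsto N_w$ is Borel.

The next two lemmas are close to results of \cite{Nek07}, where the isomorphism classes in this family are studied. We give direct proofs of the statements that we need. Define involutions $r_a,r_b,r_c$ of $\Omega$ recursively by
$$
r_a(iw)=(1-i)w,\qquad r_b(0w)=0r_a(w),\qquad r_b(1w)=1r_c(w),\qquad r_c(iw)=ir_b(w).
$$

\begin{lem}\label{Lem:equiv}
We have $R_t(N_w)=N_{r_t(w)}$ for all $t\in\{a,b,c\}$ and $w\in\Omega$. The group $\Gamma=\langle r_a,r_b,r_c\rangle$ preserves $\lambda$ and is ergodic with respect to it.
\end{lem}

\begin{proof}
Clearly $\psi_iR_a=\psi_{1-i}$. For $\theta\in\Aut(W)$, let $\widehat\theta$ be the automorphism of $(W\times W)\rtimes\langle\sigma\rangle$ that applies $\theta$ to both coordinates. From
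$$
\psi_0(bcb)=(aba,1),\quad \psi_1(bcb)=(1,cbc),\quad \psi_0(cbc)=(bab,c),\quad \psi_1(cbc)=(a,bcb)
$$
we obtain
$$
\psi_0R_b=\widehat{R'_a}\,\psi_0,\qquad \psi_1R_b=\widehat{R_c}\,\psi_1,\qquad \psi_0R_c=\widehat{R'_b}\,\psi_0,\qquad \psi_1R_c=\widehat{R_b}\,\psi_1,
$$
where $R'_a\colon b\mapsto aba$ and $R'_b\colon a\mapsto bab$. The automorphisms $R_a'$ and $R_b'$ act on normal subgroups of $W$ in the same way as $R_a$ and $R_b$. Induction on $k$ using (\ref{Eq:N}) now gives $R_t(N_w^k)=N^k_{r_t(w)}$, and the first claim follows.

The group $\Gamma$ permutes the cylinders of each length, so it preserves $\lambda$. The elements $r_b$, $r_c$, $r_ar_br_a$ preserve the cylinder $0\Omega$ and act on it as $r_a$, $r_b$, $r_c$, respectively. Since $r_a$ swaps $0\Omega$ and $1\Omega$, it follows by induction that $\Gamma$ is transitive on the cylinders of each length. Hence $\lambda$ is the only $\Gamma$-invariant probability measure, and so it is ergodic.
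\end{proof}

\begin{lem}\label{Lem:inj}
The map $w\mapsto N_w\cap F_2$ is injective.
\end{lem}

\begin{proof}
We compute in the groups $D_w$. In each formula, the coordinates of an element of $D_w$ are read in $D_{sw}$. For every $w$, the elements $a$, $b$, $c$ are non-trivial, and
$$
(ac)^2=(b,b),\qquad (ab)^2=(ca,ac).
$$
So $ac$ has order $4$ and $ab$ has order $8$. Further, $bc=(ab,c)$ if $w_1=0$ and $bc=(a,cb)$ if $w_1=1$. By induction on the level, $(bc)^8=1$ in every $D_w$. We claim that the element
$$
\rho=[(bc)^4,aba]^2
$$
belongs to $N_w$ if and only if $w_1=1$. Note that $aba=(c,a)$.

If $w_1=1$, then $[(bc)^4,aba]=(1,[(cb)^4,a])$. In $D_{sw}$, the element $(cb)^4$ has the form $(t,1)$ or $(1,t)$, where $t^2=1$. Hence $[(cb)^4,a]=(t,t)$ and $\rho=1$.

If $w_1=0$, then $[(bc)^4,aba]=([(ab)^4,c],1)$. In $D_{sw}$, we have $(ab)^4=((ac)^2,(ac)^2)$, so one coordinate of $[(ab)^4,c]$ equals $[(ac)^2,b]$. In $D_{s^2w}$, we have $[(ac)^2,b]=([b,a],[b,c])$. Finally, $[b,a]=(ba)^2$ has order $4$ in $D_{s^3w}$. Thus $\rho\ne 1$, and the claim is proved.

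Now define endomorphisms $\phi_0,\phi_1$ of $W$ by
$$
\phi_i(a)=b,\qquad \phi_0(b)=c,\qquad \phi_1(b)=aca,\qquad \phi_i(c)=aba.
$$
Checking on the generators, we see that $\psi_i\phi_i(g)=(g,g')$ with $g'\in\langle a,c\rangle$, and that $g\mapsto g'$ is a homomorphism. The image of $\langle a,c\rangle$ in $D_{sw}$ is dihedral of order $8$, so the square of every commutator is trivial there. Consequently, if $g$ is the square of a commutator, then $\phi_{w_1}(g)\in N_w$ if and only if $g\in N_{sw}$. Since $\phi_i(g)$ is again the square of a commutator, we can iterate and obtain
$$
\phi_{w_1}\cdots\phi_{w_k}(\rho)\in N_w\quad\Longleftrightarrow\quad w_{k+1}=1 .
$$
All these elements lie in $[W,W]\le F_2$. Thus $N_w\cap F_2$ determines the digits of $w$ one after another.
\end{proof}

\paragraph{4.2. Growth of almost all groups in the family.}
Let $\gamma_w$ be the growth function of $D_w$ with respect to $\{a,b,c\}$, and let $h(w)$ be the corresponding limit (\ref{Eq:h}). For the sequence $o=000\ldots$, we have $h(o)=0$ by Theorem \ref{Thm:BP}. The following observation is immediate by induction on $k$.
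\begin{quote}
$(\ast)$ Among all sections of $a$, $b$, $c$ at level $k$, exactly three are non-trivial, and they are equal to $a$, $b$, and $c$.
\end{quote}

\begin{lem}\label{Lem:shift}
For all $w\in\Omega$ and $k\in\NN$, we have $h(w)\le 3h(s^kw)$.
\end{lem}

\begin{proof}
By $(\ast)$, the lengths of the $2^k$ sections of a word of length at most $r$ add up to at most $3r$. The image of the word in $D_w$ is determined by its action on level $k$ and the images of these sections in $D_{s^kw}$. Given $\e>0$, choose $C$ so that $\gamma_{s^kw}(t)\le Ce^{(h(s^kw)+\e)t}$ for all $t\ge 0$. Summing over the possible lengths of the sections, we obtain
$$
\gamma_w(r)\le (2^k)!\,\big(C(3r+1)\big)^{2^k}\,e^{3(h(s^kw)+\e)r}.
$$
It remains to let $r\to\infty$ and then $\e\to 0$.
\end{proof}

The point of this estimate is that the constant $3$ does not depend on $k$.

\begin{lem}\label{Lem:cont}
For every $g\in N_o$, there is $k$ such that $g\in N_w$ whenever $w$ begins with $k$ zeros.
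\end{lem}

\begin{proof}
We work with the action and the sections corresponding to $o$. Let $A_k$, $B_k$, $C_k$ be the vertices of level $k$ at which the sections $a$, $b$, $c$ from $(\ast)$ occur. Then
$$
A_{k+1}=B_k0,\qquad B_{k+1}=C_k0,\qquad C_{k+1}=B_k1 .
$$
Let $d$ denote the distance in the Schreier graph of $\{a,b,c\}$ on a given level. Deleting the last letter does not increase $d$. Moreover, a generator changes the last letter of a vertex $vi$ of level $k+1$ only if its section at $v$ equals $a$, which forces $v=A_k$. Hence any path from a vertex ending in $0$ to a vertex ending in $1$ contains an edge issuing from $A_k0$. It follows that
\begin{align*}
d(A_{k+1},B_{k+1})&\ge d(B_k,C_k),\\
d(B_{k+1},C_{k+1})&\ge d(C_k,A_k)+1,\\
d(C_{k+1},A_{k+1})&\ge d(A_k,B_k)+1 .
\end{align*}
Thus all three distances tend to infinity.

Let $g\in N_o$ have length $r$, and choose $k$ so that the three distances exceed $r$. A section $g|_v$ at level $k$ is a product of sections of generators taken along a path of length $r$. This path visits at most one of $A_k$, $B_k$, $C_k$, so $g|_v$ is a power of a single generator. Since $g|_v\in N_o$ and $a,b,c\notin N_o$, we have $g|_v=1$ in $W$. Thus $g$ acts trivially on level $k$ and all its sections at this level are trivial in $W$. Both properties depend only on the first $k$ digits of the sequence, and together they imply $g\in N_w$.
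\end{proof}

\begin{prop}\label{Prop:gr}
If $w$ contains arbitrarily long blocks of zeros, then $D_w$ has subexponential growth. In particular, this holds for $\lambda$-almost every $w$.
\end{prop}

\begin{proof}
Given $\e>0$, choose $r$ such that $\log\gamma_o(r)\le\e r$. By Lemma \ref{Lem:cont}, there is $k$ such that all relations of $D_o$ of length at most $2r$ hold in $D_{w'}$ whenever $w'$ begins with $k$ zeros. For such $w'$, we have $\gamma_{w'}(r)\le\gamma_o(r)$, and so $h(w')\le \e$ by (\ref{Eq:h}). Some shift of $w$ begins with $k$ zeros. Hence $h(w)\le 3\e$ by Lemma \ref{Lem:shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3} (a)]
Let $\nu$ be the push-forward of $\lambda$ under the Borel map $\Omega\to\G_2$ given by $w\mapsto N_w\cap F_2$. By Lemma \ref{Lem:equiv}, $\nu$ is $\mathcal P$-invariant and $\mathcal P$-ergodic. By Lemma \ref{Lem:inj}, it is non-atomic. Set
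$$
\mu=\frac16\sum_{\pi\in S_3}\pi_\ast\nu .
$$
Since $S_3$ normalizes $\mathcal P$, the measure $\mu$ is invariant under $\mathcal A$, and hence under $\Out(F_2)$. If $E\subseteq\G_2$ is an invariant Borel set, then $\mu(E)=\nu(E)\in\{0,1\}$. Thus $\mu$ is non-atomic and ergodic.

The group $F_2/(N_w\cap F_2)$ embeds in $D_w$. Therefore, by Proposition \ref{Prop:gr}, $\mu$-almost every group is residually finite and has subexponential growth. The marked groups of polynomial growth form a countable set, which is $\mu$-null.
\end{proof}

\paragraph{4.3. Fixed points.}
For the second part of Theorem \ref{main3}, we use the relation between $\Aut(F_2)$ and braid groups. Let $B_k$ and $P_k$ now denote the braid group and the pure braid group on $k$ strands. By \cite{DFG}, $B_4/Z(B_4)$ is isomorphic to a subgroup of index $2$ in $\Aut(F_2)$. Under this isomorphism, $F_2=\Inn(F_2)$ corresponds to the normal closure of $\sigma_1\sigma_3^{-1}$, where the $\sigma_i$ are the standard generators.

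\begin{proof}[Proof of Theorem \ref{main3} (b)]
Forgetting the fourth strand gives an epimorphism from $A=P_4/Z(B_4)$ onto $P_3/Z(P_3)$, which is free of rank $2$. It sends $\sigma_1^2\sigma_3^{-2}\in A\cap F_2$ to $\sigma_1^2\ne 1$. The subgroup $A$ has finite index in $\Aut(F_2)$, so $A\cap F_2$ is finitely generated. Its image is a non-trivial, finitely generated, normal subgroup of a free group, and therefore has finite index.

Let $Q$ be any finitely generated group of intermediate growth \cite{Gri84}. Some finite index subgroup of $P_3/Z(P_3)$ surjects onto $Q$. Hence there are a finite index normal subgroup $A_0\lhd\Aut(F_2)$ and a homomorphism $f\colon A_0\to Q$ such that $f(A_0\cap F_2)$ has finite index in $Q$. The subgroup $\Ker f$ has finitely many conjugates in $\Aut(F_2)$, say $d$. Let $N$ be the intersection of $F_2$ with all of them. Then $N$ is characteristic in $F_2$. The finite index subgroup $(A_0\cap F_2)/N$ of $F_2/N$ embeds in $Q^d$, so its growth is subexponential. It also surjects onto a finite index subgroup of $Q$, so its growth is not polynomial.
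\end{proof}

\section{Measures invariant under the isomorphism relation}\label{Sec:Iso}

\paragraph{5.1. Random central extensions.}
We randomize Hall's construction \cite{Hal54} of uncountably many center-by-metabelian groups. Fix $n\ge 2$, write $F=F_n$, and let
$$
M=F/F'',\qquad Z=F''/[F'',F](F'')^2,\qquad C=\Hom(Z,\ZZ/2\ZZ).
$$
By Hopf's formula, $Z=H_2(M)\otimes\ZZ/2\ZZ$. Thus the countable group $\Aut(M)$ acts on $Z$, and the action of $\alpha\in \Aut(M)$ is induced by any endomorphism of $F$ that lifts $\alpha$. The dual action on the compact group $C$ preserves the Haar probability measure $m$.

For $\chi\in C$, let $K_\chi\lhd F$ be the preimage of $\Ker\chi$ in $F''$ and let $G_\chi=F/K_\chi$. The map $\chi\mapsto K_\chi$ is a continuous injection $C\to\G_n$. If $\chi\ne 0$, then $G_\chi''$ is central of order $2$ and $G_\chi/G_\chi''=M$. In particular, $G_\chi$ has derived length $3$.

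\begin{lem}\label{Lem:iso}
For every $\chi\in C$, the set of all $K\lhd F$ such that $F/K\cong G_\chi$ equals $\{K_{\chi\circ\alpha}\mid \alpha\in\Aut(M)\}$.
\end{lem}

\begin{proof}
Let $\pi\colon F\to G_\chi$ be an epimorphism. Lift it to an endomorphism $f$ of $F$. Then $f$ induces a surjective endomorphism $\alpha$ of $M$. Finitely generated metabelian groups are residually finite \cite{Hal59}, and hence Hopfian, so $\alpha\in\Aut(M)$. Thus $f^{-1}(F'')=F''$ and
\begin{equation}\label{Eq:ker}
\Ker\pi=f^{-1}(K_\chi)=K_{\chi\circ\alpha}.
\end{equation}

Conversely, let $f$ be an endomorphism of $F$ lifting some $\alpha\in\Aut(M)$, and let $\pi\colon F\to G_\chi$ be the induced map. Then $G_\chi=\pi(F)G_\chi''$. Since $G_\chi''$ is central, we have $G_\chi''\le G_\chi'=\pi(F)'$. So $\pi$ is surjective, and its kernel is again given by (\ref{Eq:ker}).
\end{proof}

\begin{lem}\label{Lem:inf}
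For $m$-almost every $\chi\in C$, the $\Aut(F)$-orbit of $\chi$ is infinite.
\end{lem}

\begin{proof}
We first find an infinite orbit in $Z$. Let $x,y$ be the first two basis elements of $F$ and let $z=[x,y]$. If $n=2$, then $F'/F''$ is free abelian with basis $\{z^g\mid g\in \ZZ^2\}$, where $\ZZ^2=F/F'$. Since $F'$ is free, $F''/[F'',F']$ is the exterior square of $F'/F''$. Passing to coinvariants, we see that the elements $[z,z^g]$, where $g$ ranges over $\ZZ^2\setminus\{0\}$ up to sign, form a basis of $Z$. In particular, the elements $[z,z^{x^ky}]$, $k\in\ZZ$, are distinct in $Z$. The same is true for $n>2$, as one sees using the retraction $F\to\langle x,y\rangle$. These elements form an orbit of the automorphism $y\mapsto xy$, which fixes $z$.

Now let $\Lambda$ be a finite index subgroup of $\Aut(F)$. The $\Lambda$-fixed points form a closed subgroup of $C$, whose annihilator in $Z$ is spanned by the elements $\alpha\zeta-\zeta$ with $\alpha\in\Lambda$, $\zeta\in Z$. This annihilator is infinite by the previous paragraph. Hence the subgroup of fixed points has infinite index and is $m$-null. Since $\Aut(F)$ is finitely generated, there are only countably many choices for $\Lambda$.
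\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Let $\mu$ be the push-forward of $m$ under $\chi\mapsto K_\chi$. By Lemma \ref{Lem:iso}, the image of $C$ is a union of isomorphism classes in $\G_n$, and these classes are the orbits of a measure preserving action of $\Aut(M)$. A Borel injection preserving these orbits is piecewise given by elements of $\Aut(M)$, so $\mu$ is isomorphism invariant. By Lemma \ref{Lem:inf}, almost every point has an infinite $\Out(F_n)$-orbit. In particular, $\chi\ne 0$ almost surely, so almost every group has derived length $3$. Finally, almost every ergodic component of $\mu$, in either sense, is an invariant measure concentrated on infinite orbits. Such a measure has no atoms.
\end{proof}

\paragraph{5.2. Open questions.}
The measure in Theorem \ref{main3} comes from an action on the boundary of a rooted tree and is not mixing. Its construction relies on extending automorphisms of $F_2$ to $W$, which has no analogue in higher rank.

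\begin{q}
For $n\ge 3$, is there an invariant measure on $\G_n$, possibly atomic, concentrated on groups of intermediate growth? Is there a weakly mixing one for $n=2$?
\end{q}

In rank $2$, ergodicity was used to bound the order of the commutator, and we do not know whether Theorem \ref{main2} extends to this case.

\begin{q}
Is $\T_2$ contained in the support of a (necessarily non-ergodic) invariant measure?
\end{q}

\begin{thebibliography}{99}

\bibitem{BGV} M. G. Benli, R. Grigorchuk, Y. Vorobets, On growth of random groups of intermediate growth, \emph{Groups Geom. Dyn.} \textbf{8} (2014), 643--667.

\bibitem{BGK} L. Bowen, R. Grigorchuk, R. Kravchenko, Characteristic random subgroups of geometric groups and free abelian groups of infinite rank, \emph{Trans. Amer. Math. Soc.} \textbf{369} (2017), 755--781.

\bibitem{BP} K.-U. Bux, R. P\'erez, On the growth of iterated monodromy groups, \emph{Contemp. Math.} \textbf{394} (2006), 61--76.

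\bibitem{Cha} C. Champetier, L'espace des groupes de type fini, \emph{Topology} \textbf{39} (2000), 657--680.

\bibitem{CF} R. Coulon, F. Fournier-Facio, Infinite simple characteristic quotients, arXiv:2312.11684.

\bibitem{DFG} J. L. Dyer, E. Formanek, E. K. Grossman, On the linearity of automorphism groups of free groups, \emph{Arch. Math.} \textbf{38} (1982), 404--409.

\bibitem{Ghy} \'E. Ghys, Groupes al\'eatoires (d'apr\`es Misha Gromov, \ldots), \emph{Ast\'erisque} \textbf{294} (2004), 173--204.

\bibitem{Gri84} R. Grigorchuk, Degrees of growth of finitely generated groups and the theory of invariant means, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{48} (1984), 939--985.

\bibitem{Gri05} R. Grigorchuk, Solved and unsolved problems around one group, \emph{Progr. Math.} \textbf{248} (2005), 117--218.

\bibitem{Gro} M. Gromov, Groups of polynomial growth and expanding maps, \emph{Publ. Math. IH\'ES} \textbf{53} (1981), 53--73.

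\bibitem{Hal54} P. Hall, Finiteness conditions for soluble groups, \emph{Proc. London Math. Soc.} (3) \textbf{4} (1954), 419--436.

\bibitem{Hal59} P. Hall, On the finiteness of certain soluble groups, \emph{Proc. London Math. Soc.} (3) \textbf{9} (1959), 595--622.

\bibitem{KM} O. Kharlampovich, A. Myasnikov, Hyperbolic groups and free constructions, \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998), 571--613.

\bibitem{LM} W. Lee, A. Miasnikov, Exotic torsion-free hyperbolic groups from a new model of random groups I: Kaplansky's conjectures, non-soficity and non-residual finiteness, arXiv:2612.02155.

\bibitem{Nek07} V. Nekrashevych, A minimal Cantor set in the space of 3-generated groups, \emph{Geom. Dedicata} \textbf{124} (2007), 153--190.

\bibitem{Nek10} V. Nekrashevych, A group of non-uniform exponential growth locally isomorphic to $IMG(z^2+i)$, \emph{Trans. Amer. Math. Soc.} \textbf{362} (2010), 389--398.

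\bibitem{Ols} A. Yu. Olshanskii, On residualing homomorphisms and $G$-subgroups of hyperbolic groups, \emph{Internat. J. Algebra Comput.} \textbf{3} (1993), 365--409.

\bibitem{OAI} OpenAI, A torsion-free hyperbolic group that is not residually finite, preprint, 2026, github.com/openai/math.

\bibitem{Osi17} D. Osin, Invariant random subgroups of groups acting on hyperbolic spaces, arXiv:1510.07710.

\bibitem{Osi25} D. Osin, $\Out(F_n)$-invariant probability measures on the space of $n$-generated marked groups, \emph{Groups Geom. Dyn.} \textbf{19} (2025), 431--444. Numbering follows arXiv:2207.03659.

\bibitem{Rip} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} \textbf{14} (1982), 45--47.

\end{thebibliography}

\end{document}
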